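\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\obe}{\overline{\beta}}
\newcommand{\oal}{\overline{\alpha}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bogomolov-Gieseker type inequalities on Fano 3-folds]{A short proof of the Bogomolov-Gieseker type inequalities on Fano 3-folds}
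\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the modified Bayer-Macr\`i-Toda inequality on Fano 3-folds, with Piyaratne's explicit constant, and of his inequality for the blow-up of $\PP^3$ at a point. The hard step of the earlier proofs is a strong Bogomolov-Gieseker inequality, obtained by wall-crossing. We prove a sharper one by applying the classical inequality to the stable factors of an extension of a sheaf $G$ by $G\otimes\omega_X$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Bayer, Macr\`i and Toda \cite{BMT} conjectured an upper bound for $\ch_3$ of tilt stable objects on a 3-fold, and showed that it produces Bridgeland stability conditions. Li \cite{Li1} proved the bound for Fano 3-folds of Picard rank one. It fails on the blow-up of $\PP^3$ at a point \cite{Sch}, but Bernardara-Macr\`i-Schmidt-Zhao \cite{BMSZ} and Piyaratne \cite{Piy} proved a corrected version for all Fano 3-folds.

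These proofs rest on a lower bound for the discriminant of a tilt stable object. On a del Pezzo surface such a bound is easy, because Serre duality gives $\Ext^2(G,G)=0$ for a stable sheaf $G$. On a Fano 3-fold, the three papers obtain this vanishing for a minimal counterexample by controlling its walls on both sides of the vertical wall. We observe that tilt stability is not needed here. A non-zero element of $\Ext^2(G,G)^*$ is an extension of $G$ by $G\otimes\omega_X$, and one of the slope stable factors of this extension is a smaller counterexample.

\subsection{The inequalities on Fano 3-folds}
Let $X$ be a smooth complex Fano 3-fold of index $r$. Write $-K_X=rH$, $d=H^3$ and $\ch^\beta=e^{-\beta H}\ch$, and let $\nu_{\beta,\alpha}$ be the tilt slope (see Section \ref{sec:tilt}). Following \cite{Piy}, put
$$
\Lambda=\frac{c_2(X)}{12}-\frac{c_2(X)\cdot H}{12d}H^2,\qquad
D^{\xi}_{\alpha,\beta}=\ch_3^\beta+\Big(\Lambda-\Big(\xi+\frac{\alpha^2}{6}\Big)H^2\Big)\ch_1^\beta .
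$$
For objects of non-zero rank let
$$
\mu=\frac{H^2\ch_1}{d\ch_0},\qquad \delta=\mu^2-\frac{2H\ch_2}{d\ch_0}.
$$
Let $\kappa>0$ be the minimum of $3/(2rd)$ and of the positive values of $\delta$ on line bundles; these values lie in $d^{-2}\ZZ$. Finally, set
$$
\gamma=\frac{2}{rd}-\frac{r^2}{24},\qquad P(t)=\frac{t^3}{6}+\gamma t,\qquad f(\beta)=P\Big(\beta-1+\frac r2\Big).
$$

\begin{thm}\label{thm:main}
There exists $\xi\ge0$ such that for all $b\in[0,1]$
\begin{equation}\label{eq:xi}
f'(b)+\xi\ge0\quad\text{and}\quad
\min\Big\{\sqrt\kappa,\frac{1-b}{2}\Big\}\big(f'(b)+\xi\big)+f(b)\ge0 .
\end{equation}
For any such $\xi$, any $(\beta,\alpha)\in\RR\times\RR_{>0}$ and any $\nu_{\beta,\alpha}$-stable object $E$ with $\nu_{\beta,\alpha}(E)=0$, we have $D^\xi_{\alpha,\beta}(E)\le0$. Moreover, $D^\xi_{0,\obe}(E)\le0$ for every $\obe$-stable object $E$.
\end{thm}

This contains the main theorem of \cite{Piy}, together with its constant (Theorems 1.3 and 7.4 there). Indeed, the functions $f_0,f_1$ of that paper are $f,f'$, and its $\xi$ is the least solution of \eqref{eq:xi} with $\kappa$ replaced by a number $\kappa(X)$. That number is the same minimum as $\kappa$ with one more term, so $\kappa(X)\le\kappa$.

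Write $\|x\|$ for the distance from $x\in\RR$ to the nearest integer. We also recover \cite[Theorems 1.4 and 8.2]{Piy}.

\begin{thm}\label{thm:blowup}
Let $X$ be the blow-up of $\PP^3$ at a point, and let $\alpha\ge1-\|\beta\|$. Then $D^0_{\alpha,\beta}(E)\le0$ for every $\nu_{\beta,\alpha}$-stable object $E$ with $\nu_{\beta,\alpha}(E)=0$.
\end{thm}

Both results are deduced from a statement about sheaves.

\begin{thm}\label{thm:sheaf}
Let $G$ be a slope stable torsion free sheaf on $X$, and let $s=\|\mu(G)\|$. Then
$$
\delta(G)\ge\min\{\kappa,\ s(r-s)\}.
$$
\end{thm}

The bounds of \cite{Li1,BMSZ} have $s^2$ in place of $s(r-s)$. The improvement is used for Theorem \ref{thm:blowup}. It also gives the strong inequality for tilt stable objects of \cite{Piy} in a few lines; see Corollary \ref{cor:strong} and Remark \ref{rmk:printed}.

\subsection{Relation to the existing works}
The outer frame of the proof is not new. The reduction to small $\alpha$ is due to Macr\`i and Bayer-Macr\`i-Stellari \cite{Mac,BMS}. Bounding $\ch_3$ by $\chi(\oO_X(H),E)\le0$, arguing with a minimal discriminant, and extracting $3/(2rd)$ from $\chi(G,G)$ are Li's ideas \cite{Li1}. The kernel of a map to $\oO_X[1]$ is used in the index one case of \cite{Piy}, and the sheaf in Lemma \ref{lem:factor} is the one behind the usual slope bounds, such as \cite[Proposition 3.13]{PT}.

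The new step is Proposition \ref{prop:extension}. It is modelled on Mumford's deduction of Ramanujam's vanishing theorem from Bogomolov's inequality \cite{Mum}. The induction that follows it resembles the proofs of effective restriction theorems \cite{Lan}. Other bounds that are linear near integral slopes appear in \cite{Li2,Kos}.

The closest proofs are those of \cite{BMSZ} and \cite{Piy}. We simplify them as follows.
\begin{enumerate}
\item The wall-crossing of \cite[Section 3]{BMSZ} and \cite[Section 6]{Piy}, including the separate study of complexes of rank $\pm1$, is replaced by a page of sheaf theory and Lemma \ref{lem:factor}.
\item Derived duals of tilt stable objects are not used.
\item Lemma \ref{lem:factor} does not require stability. This removes the further induction that \cite{Piy} needs when $r=1$ and $\obe$ is an integer.
\item The numerical estimate for the blow-up, done in \cite{Piy} by solving a cubic, becomes a completion of the square.
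\end{enumerate}

Li-Liu-Perry-Zhao \cite{LLPZ} have recently proved an inequality for $\ch_3$, with a positive error constant, on every smooth projective variety of dimension at least three. Their result is far more general. Its proof uses the existence theorem for stability conditions and reduction to positive characteristic, and its statement does not give the constants above. Liu-Mao \cite{LM} treat singular Fano 3-folds in a restricted range of $(\beta,\alpha)$. We use neither result. Our inputs are the classical facts and the foundations of tilt stability listed in Section \ref{sec:prelim}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} states what we quote, and Section \ref{sec:properties} contains three lemmas on tilt stability. Theorems \ref{thm:sheaf}, \ref{thm:main} and \ref{thm:blowup} are proved in Sections \ref{sec:strong}, \ref{sec:fano} and \ref{sec:blowup} respectively.

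\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item We write $\oO=\oO_X$ and $E(m)=E\otimes\oO(mH)$. The cohomology sheaves of $E\in D^b(X)$ are $\hH^i(E)$.
\item A \emph{stable sheaf} is a non-zero torsion free $\mu$-stable sheaf.
\item We use the normalized characters
$$
v_0=\ch_0,\qquad v_1^\beta=\frac{H^2\ch_1^\beta}{d},\qquad v_2^\beta=\frac{H\ch_2^\beta}{d},\qquad v_3^\beta=\frac{\ch_3^\beta+\Lambda\ch_1^\beta}{d}.
$$
Thus $D^\xi_{\alpha,\beta}/d=v_3^\beta-(\xi+\alpha^2/6)v_1^\beta$. Since $\Lambda\cdot H=0$, we have $\partial_\beta v_i^\beta=-v_{i-1}^\beta$.
\item The discriminant $\Delta=(v_1^\beta)^2-2v_0v_2^\beta$ is independent of $\beta$ and lies in $d^{-2}\ZZ$. If $v_0\ne0$, then $\Delta=v_0^2\,\delta$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Some sheaf theory}\label{sec:sheaves}
We refer to \cite{HL}. Every torsion free sheaf has a filtration whose factors are stable sheaves of non-increasing slopes; we call them its stable factors. A non-zero map $G\to G'$ of stable sheaves forces $\mu(G)\le\mu(G')$, and if the slopes agree it is an isomorphism in codimension one. Also $\Hom(G,G)=\CC$. The double dual $G^{**}$ is stable of the same slope, and $\delta(G^{**})\le\delta(G)$, with equality only if $G^{**}/G$ has finite length.

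For a stable sheaf $G$, the Hodge index theorem and the classical Bogomolov-Gieseker inequality give
\begin{equation}\label{eq:BG}
d\,\Delta(G)\ \ge\ H\big(\ch_1(G)^2-2\ch_0(G)\ch_2(G)\big)\ \ge\ 0 .
\end{equation}
The first inequality is strict unless $\ch_1(G)$ is numerically proportional to $H$.

\subsection{Tilt stability on 3-folds}\label{sec:tilt}
Let $\bB_\beta\subset D^b(X)$ be the heart generated under extensions by the torsion sheaves, the stable sheaves of slope $>\beta$, and the shifts $G[1]$ of stable sheaves of slope $\le\beta$. On it $v_1^\beta\ge0$. Put
$$
N_{\beta,\alpha}=v_2^\beta-\frac{\alpha^2}{2}v_0,\qquad \nu_{\beta,\alpha}=\frac{N_{\beta,\alpha}}{v_1^\beta},
$$
with $\nu_{\beta,\alpha}=+\infty$ if $v_1^\beta=0$. For objects of non-zero rank,
\begin{equation}\label{eq:N}
v_1^\beta=v_0(\mu-\beta),\qquad 2N_{\beta,\alpha}=v_0\big((\mu-\beta)^2-\alpha^2-\delta\big).
\end{equation}
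Let $\alpha>0$. An object $E\in\bB_\beta$ is $\nu_{\beta,\alpha}$-(semi)stable if $\nu_{\beta,\alpha}(F)<(\le)\,\nu_{\beta,\alpha}(E/F)$ for all $0\ne F\subsetneq E$. Replacing $(E,\beta)$ by $(E(1),\beta+1)$ preserves stability and all the $v_i^\beta$. The following facts hold on every smooth projective 3-fold; see \cite[Lemma 3.2.1, Proposition 7.4.1]{BMT} and \cite[Sections 3, 4 and Appendix B]{BMS}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} In the region $v_1^\beta(E)>0$, stability of $E$ is an open condition on $(\beta,\alpha)$, and semistability is a closed one. A semistable object of finite slope has a finite filtration with stable factors of that slope.
\item\label{T2} If $E$ is stable of slope $0$ and $0\ne F\subset E$, then $N_{\beta,\alpha}(F)\le0$, with equality only if $E/F$ is a sheaf of finite length. In particular, a non-zero map between stable objects of slope $0$ is injective with cokernel of finite length.
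\item\label{T3} The objects $\oO(m)$ for $m>\beta$ and $\oO(m)[1]$ for $m<\beta$ are stable.
\item\label{T4} If $E$ is stable at $(\beta_0,\alpha_0)$ with finite slope $\nu_0$, then it is stable along the semicircle $(\beta-\beta_0-\nu_0)^2+\alpha^2=\alpha_0^2+\nu_0^2$, $\alpha>0$. Its slope at the top point is $0$.
\end{enumerate}

Suppose $(v_0,v_1^0)(E)\ne(0,0)$ and $v_2^{\obe}(E)=0\le v_1^{\obe}(E)$. Then $E$ is called \emph{$\obe$-stable} if $E$ or $E[1]$ is stable at each $(\beta,\alpha)$ near $(\obe,0)$ with $\alpha>0$.

\subsection{Fano 3-folds}
The group $\Pic(X)\cong H^2(X,\ZZ)$ is torsion free \cite{IP}, and $H$ is primitive. So by \eqref{eq:BG}, the only line bundles with $\delta=0$ are the $\oO(m)$. Kodaira vanishing gives $H^1(\oO)=0$, $\chi(\oO)=1$ and $\chi(\oO(-1))\le0$. Hence $c_2(X)\cdot H=24/r$ and $\td(X)=e^{rH/2}(1+\Lambda+\gamma H^2)$. For $k\in\ZZ$, the Riemann-Roch formula becomes
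\begin{equation}\label{eq:RR}
\frac{\chi(E(-k))}{d}=\big(v_3^\beta+t\,v_2^\beta+P'(t)v_1^\beta+P(t)v_0\big)(E),\qquad t=\beta-k+\frac r2 .
\end{equation}
In particular, $f(0)=\chi(\oO(-1))/d\le0$ and $f(1)=\chi(\oO)/d>0$.

\section{Some Properties of Tilt Stable Objects}\label{sec:properties}

\subsection{From complexes to sheaves}
The first lemma allows $\alpha=0$. By \ref{T2}, it applies to tilt stable objects of slope $0$ and non-zero rank.

\begin{lem}\label{lem:factor}
Let $\alpha\ge0$ and $E\in\bB_\beta$. Suppose that $v_0(E)\ne0$, that $N_{\beta,\alpha}(E)=0$, and that $N_{\beta,\alpha}(F)\le0$ for all $F\subset E$. Then there is a stable sheaf $G$ such that
\begin{itemize}
\item if $v_0(E)>0$, then $G$ is a quotient of $E$ in $\bB_\beta$ and $\beta<\mu(G)\le\mu(E)$;
\item if $v_0(E)<0$, then $G[1]$ is a subobject of $E$ in $\bB_\beta$ and $\mu(E)\le\mu(G)\le\beta$.
\end{itemize}
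In both cases
\begin{equation}\label{eq:factor}
0\le\delta(G)\le(\mu(G)-\beta)^2-\alpha^2\le\delta(E).
\end{equation}
\end{lem}

\begin{proof}
If $v_0(E)>0$, let $G$ be the last stable factor of $\hH^0(E)$ modulo torsion. It is a quotient of $E$ in $\bB_\beta$. The sheaf $\hH^0(E)$ has rank at least $v_0(E)$, and $v_1^\beta(\hH^0(E))\le v_1^\beta(E)$. So $\beta<\mu(G)\le\mu(\hH^0(E))\le\mu(E)$.

If $v_0(E)<0$, let $G$ be the first stable factor of $\hH^{-1}(E)$, so that $G[1]\subset E$. The sheaf $\hH^{-1}(E)$ has rank at least $|v_0(E)|$, and $v_1^\beta(\hH^{-1}(E)[1])\le v_1^\beta(E)$. So $\beta\ge\mu(G)\ge\mu(\hH^{-1}(E))\ge\mu(E)$.

In both cases the hypothesis gives $N_{\beta,\alpha}(G)\ge0$. Now \eqref{eq:factor} follows from \eqref{eq:BG} and \eqref{eq:N}.
\end{proof}

In particular, tilt stable objects of slope $0$ have $\Delta\ge0$.

\subsection{An Euler characteristic bound}
\begin{lem}\label{lem:chi}
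If $E\in\bB_\beta$ and $k-r\le\beta<k$, then
$$
\chi(E(-k))\le\hom(\oO(k),E)+\hom(E,\oO(k-r)[1]).
$$
\end{lem}

\begin{proof}
By Serre duality, $\hom(\oO(k),E[i])=\hom(E,\oO(k-r)[3-i])$. Since $E$, $\oO(k)$ and $\oO(k-r)[1]$ lie in $\bB_\beta$, this vanishes unless $0\le i\le2$. Discard the term $i=1$.
\end{proof}

\subsection{Reduction to the boundary}
Fix $\xi\ge0$ and a continuous function $A\colon\RR\to\RR_{\ge0}$. Call $E$ a \emph{counterexample} if there is a point $(\beta,\alpha)$ with $\alpha>0$ and $\alpha\ge A(\beta)$ at which $E$ is stable of slope $0$ and $D^\xi_{\alpha,\beta}(E)>0$. If counterexamples exist, one of them has minimal $\Delta$. We include the standard argument of \cite[Section 5]{BMS}.

\begin{lem}\label{lem:reduction}
Let $E$ be a counterexample with minimal $\Delta$, and suppose $\Delta(E)>0$. Then there is a point $(\obe,\oal)$ with $\oal=A(\obe)$ such that
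$$
v_1^{\obe}(E)>0,\qquad N_{\obe,\oal}(E)=0,\qquad D^\xi_{\oal,\obe}(E)>0 .
$$
If $\oal>0$, then $E$ is stable at this point. If $\oal=0$, then $E$ is $\nu_{\obe,\alpha}$-stable for arbitrarily small $\alpha>0$.
\end{lem}

\begin{proof}
Let $E$ be a counterexample at $(\beta_0,\alpha_0)$. For $\alpha\in[0,\alpha_0]$, define $\beta(\alpha)$ by $N_{\beta,\alpha}(E)=0$ and $v_1^\beta(E)>0$. Along this path $(v_1^\beta)^2=\Delta+\alpha^2v_0^2$, and differentiation gives
$$
\beta'(\alpha)=-\frac{\alpha v_0}{v_1^\beta}\in(-1,1),\qquad
\Big(\frac1dD^\xi_{\alpha,\beta(\alpha)}\Big)'=-\frac{\alpha(\Delta+3\xi v_0^2)}{3v_1^\beta}\le0 .
$$
So $D^\xi(E)>0$ on the whole path. Let $\oal$ be the largest solution of $\alpha=A(\beta(\alpha))$ in $[0,\alpha_0]$, and put $\obe=\beta(\oal)$.

We claim that $E$ is stable at $(\beta(\alpha),\alpha)$ for all positive $\alpha\in[\oal,\alpha_0]$. Otherwise, by \ref{T1}, at some such point it is semistable with stable factors $E_1,\dots,E_n$ of slope $0$, where $n\ge2$. Put $a_i^\pm=v_1^\beta(E_i)\pm\alpha v_0(E_i)$. Then $a_i^+a_i^-=\Delta(E_i)\ge0$ and $a_i^++a_i^->0$, so $a_i^\pm\ge0$. As $\Delta(E)=(\sum a_i^+)(\sum a_i^-)>0$, we get $\Delta(E_i)<\Delta(E)$ for every $i$. But some $E_i$ has $D^\xi>0$, which contradicts minimality.

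Suppose finally that $\oal=0$. For $0<\alpha\le\alpha_0$ we have $|\beta(\alpha)-\obe|<\alpha$. So the semicircle with top $(\beta(\alpha),\alpha)$ meets the line $\beta=\obe$ at a height in $(0,\alpha]$, and $E$ is stable there by \ref{T4}.
\end{proof}

\section{Strong Form of the Bogomolov-Gieseker Inequality}\label{sec:strong}

\subsection{Stable sheaves}
This subsection does not use tilt stability.

\begin{prop}\label{prop:extension}
Let $G$ be a reflexive stable sheaf of rank $R\ge2$ with $\delta(G)<3/(2rd)$. Then there are a stable sheaf $F$ and a number $\sigma\in(0,r/2]$ such that
$$
\|\mu(F)-\mu(G)\|\le\sigma,\qquad \delta(F)\le\delta(G)-\sigma(r-\sigma),\qquad (r-\sigma)\rk F\le rR .
$$
\end{prop}

\begin{proof}
Write $\mu=\mu(G)$ and $\delta=\delta(G)$. By Riemann-Roch and \eqref{eq:BG},
$$
\chi(G,G)=R^2-\frac r2H\big(\ch_1(G)^2-2R\ch_2(G)\big)\ge R^2\Big(1-\frac{rd\delta}{2}\Big)>\frac{R^2}{4}\ge1 .
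$$
Since $\hom(G,G)=1$, it follows that $\Ext^2(G,G)\ne0$. Serre duality then gives a non-split extension
$$
0\to G(-r)\to V\to G\to0 .
$$
Let $F_1,\dots,F_n$ be the stable factors of $V$, with ranks $R_i$ and slopes $\mu-\sigma_i$.

We claim that $0<\sigma_i<r$ for all $i$. If $\mu(F_1)\ge\mu$, then $\Hom(F_1,G(-r))=0$. So $F_1\to V\to G$ is non-zero, and hence an isomorphism in codimension one. If $\mu(F_n)\le\mu-r$, then $\Hom(G,F_n)=0$, and the same holds for $G(-r)\to V\to F_n$. In either case $G(-r)\to V$ has a retraction away from a closed set of codimension at least two. The retraction extends to $X$ because $G(-r)$ is reflexive. This is impossible, and the claim follows.

By \eqref{eq:N}, the additivity of $v_0$, $v_1^\mu$ and $v_2^\mu$ reads
$$
\sum R_i=2R,\qquad \sum R_i\sigma_i=rR,\qquad \sum R_i\big(\sigma_i^2-\delta(F_i)\big)=r^2R-2R\delta .
$$
Combining these identities, we get
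$$
\sum R_i\big(\delta(F_i)+\sigma_i(r-\sigma_i)-\delta\big)=0 .
$$
Choose $i$ for which the summand is non-positive, and put $F=F_i$ and $\sigma=\min\{\sigma_i,r-\sigma_i\}$. This gives the first two inequalities. The third holds because $\sum R_j\sigma_j=\sum R_j(r-\sigma_j)=rR$, and all terms of both sums are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
Put $\psi(s)=s(r-s)$. Suppose that $\delta(G)<\min\{\kappa,\psi(\|\mu(G)\|)\}$ for some stable sheaf $G$, and choose one with $\Delta(G)$ minimal. Passing to $G^{**}$, we may assume that $G$ is reflexive. If $G$ were a line bundle, then $\delta(G)=0$ by the definition of $\kappa$. This would give $G\cong\oO(m)$ and $\psi(\|\mu(G)\|)=0$, which is excluded. So $R=\rk G\ge2$, and we take $F$ and $\sigma$ from Proposition \ref{prop:extension}.

The function $\psi$ is increasing on $[0,r/2]$, and $\psi(a+b)\le\psi(a)+\psi(b)$ for $a,b\ge0$. Since $\|\mu(G)\|-\|\mu(F)\|\le\sigma$, this gives $\psi(\|\mu(G)\|)\le\psi(\|\mu(F)\|)+\psi(\sigma)$. Hence
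$$
\delta(F)\le\delta(G)-\psi(\sigma)<\min\{\kappa,\psi(\|\mu(F)\|)\},
$$
so $F$ also violates the theorem. Next, $0<\psi(\sigma)\le\delta(G)<r^2/4$, and therefore $\psi(\sigma)\ge\sigma r/2>2\sigma\delta(G)/r$. Thus
$$
\delta(F)<\delta(G)(1-\sigma/r)^2\le\delta(G)R^2/(\rk F)^2 .
$$
That is, $\Delta(F)<\Delta(G)$, contradicting the choice of $G$.
\end{proof}

\subsection{Tilt stable objects}
Call an object \emph{trivial} if it is isomorphic to $\oO(m)[1]$ or to $\iI_Z(m)$, where $Z\subset X$ is a finite, possibly empty, subscheme. At a point where the tilt slope vanishes, $D^0_{\alpha,\beta}$ equals $0$ in the first case and $-\operatorname{length}(Z)$ in the second. So a trivial object is never a counterexample.

\begin{cor}\label{cor:nontrivial}
Let $E$ be a non-trivial $\nu_{\beta,\alpha}$-stable object of slope $0$. Then $\Delta(E)>0$. If $v_0(E)\ne0$, then the sheaf $G$ of Lemma \ref{lem:factor} satisfies $|\mu(G)-\beta|>\alpha$.
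\end{cor}

\begin{proof}
If $v_0(E)=0$, then $\Delta(E)=v_1^\beta(E)^2>0$. Otherwise, by \eqref{eq:factor}, it suffices to exclude $|\mu(G)-\beta|=\alpha$. In that case $\delta(G)=\delta(G^{**})=0$ and $N_{\beta,\alpha}(G)=0$. The sheaf $G^{**}$ has rank one, since otherwise Proposition \ref{prop:extension} would give a stable sheaf with $\delta<0$. So $G\cong\iI_Z(m)$ with $Z$ finite.

If $v_0(E)>0$, the kernel of $E\to G$ vanishes by \ref{T2}, so $E$ is trivial. Let $v_0(E)<0$. By \ref{T2}, the quotient $T=E/G[1]$ is a sheaf of finite length, while no non-zero sheaf of finite length is a subobject of $E$. As $\oO_Z\subset G[1]$, the scheme $Z$ is empty. Then $\Ext^1(T,\oO(m)[1])=0$ by Serre duality, so $T$ is a summand of $E$ and must vanish. Again $E$ is trivial.
\end{proof}

The next corollary is not needed later.

\begin{cor}\label{cor:strong}
Let $E$ be as in Corollary \ref{cor:nontrivial} with $v_0(E)\ne0$, and put $x=|\mu(E)-\beta|$. If $\|\mu(E)\|\ge x-\alpha$ and $2x<r$, then $\delta(E)\ge\kappa$.
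\end{cor}

\begin{proof}
Put $y=|\mu(G)-\beta|\in(\alpha,x]$. Then $s=\|\mu(G)\|\ge\|\mu(E)\|-(x-y)\ge y-\alpha$. So
$$
\delta(G)\le(y-\alpha)(y+\alpha)<(y-\alpha)\big(r-(y-\alpha)\big)\le s(r-s).
$$
By Theorem \ref{thm:sheaf} and \eqref{eq:factor}, $\kappa\le\delta(G)\le\delta(E)$.
\end{proof}

\begin{rmk}\label{rmk:printed}
After moving to the top of the semicircle by \ref{T4}, this gives \cite[Theorem 1.5]{Piy}. The last hypothesis of that theorem is printed as $2\mu(E)-\beta<r$, which is not invariant under twisting. We have stated it in the form in which it is used in the proof there.
\end{rmk}

\section{The Inequality for Fano 3-folds}\label{sec:fano}

Let $\xi\ge0$ satisfy \eqref{eq:xi}. We first treat the boundary $\alpha=0$.

\begin{prop}\label{prop:boundary}
Let $E\in\bB_\beta$ satisfy $v_1^\beta(E)>0$ and $v_2^\beta(E)=0$. If $E$ is $\nu_{\beta,\alpha}$-stable for arbitrarily small $\alpha>0$, then $v_3^\beta(E)\le\xi\,v_1^\beta(E)$.
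\end{prop}

\begin{proof}
After a twist, $\beta\in[0,1)$. As $\alpha\to0$, the tilt slope of $E$ tends to $0$. For $m\neq\beta$, that of $\oO(m)$ or $\oO(m)[1]$ tends to $(m-\beta)/2$. So stability and \ref{T3} give
\begin{gather}
v_2^\beta(F)\le0\quad\text{for all }F\subset E,\label{eq:sub}\\
\Hom(\oO(m),E)=0\ \text{ for }m>\beta,\qquad \Hom(E,\oO(m)[1])=0\ \text{ for }m<\beta.\notag
\end{gather}
Unless $r=1$ and $\beta=0$, Lemma \ref{lem:chi} now yields
\begin{equation}\label{eq:chi}
\chi(E(-1))\le0,\qquad\text{and}\qquad\chi(E(-r))\le0\ \text{ if }\beta>0 .
\end{equation}

\smallskip\noindent\emph{Step 1. We may assume \eqref{eq:chi} also when $r=1$ and $\beta=0$.}
The object $\oO[1]$ is simple in $\bB_0$. Indeed, a subobject $F$ with quotient $Q$ gives $\hH^0(Q)=0$ and an exact sequence
$$
0\to\hH^{-1}(F)\to\oO\to\hH^{-1}(Q)\to\hH^0(F)\to0 .
$$
Here $\hH^{-1}(Q)$ is torsion free, and $\hH^0(F)$ has dimension at most one because $v_1^0(F)=0$. So the middle map is zero or an isomorphism, and accordingly $Q=0$ or $F=0$.

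A basis of $\Hom(E,\oO[1])$ therefore defines an epimorphism $E\to\oO[1]^{\oplus n}$. Let $E'$ be its kernel. We have $\Hom(E',\oO[1])=0$ since $H^1(\oO)=0$, and $\Hom(\oO(1),E')=0$ since $E'\subset E$. By Lemma \ref{lem:chi}, $E'$ satisfies \eqref{eq:chi}. It inherits \eqref{eq:sub}, and $v_i^0(E')=v_i^0(E)$ for $i\ge1$. The rest of the proof uses \eqref{eq:sub} and \eqref{eq:chi} but not stability, so we may replace $E$ by $E'$.

\smallskip\noindent\emph{Step 2. Riemann-Roch.}
Write $v_i=v_i^\beta(E)$. Since $P$ is odd, \eqref{eq:RR} turns \eqref{eq:chi} into
$$
v_3+f'(\beta)v_1+f(\beta)v_0\le0,\qquad\text{and}\qquad v_3+f'(1-\beta)v_1-f(1-\beta)v_0\le0\ \text{ if }\beta>0 .
$$
Suppose that $v_0=0$, or that $v_0<0$ and $\beta=0$. Then $f(\beta)v_0\ge0$, so $v_3\le-f'(\beta)v_1\le\xi v_1$.

In the remaining cases, put $b=\beta$ if $v_0>0$, and $b=1-\beta$ if $v_0<0$. With $x=v_1/|v_0|=|\mu(E)-\beta|$, we obtain
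$$
v_3-\xi v_1\le-|v_0|\big((f'(b)+\xi)\,x+f(b)\big).
$$
By \eqref{eq:xi}, it remains to prove that $x\ge\min\{\sqrt\kappa,(1-b)/2\}$.

\smallskip\noindent\emph{Step 3. The bound on $x$.}
Suppose $x<(1-b)/2$. By \eqref{eq:sub}, Lemma \ref{lem:factor} applies with $\alpha=0$. It gives a stable sheaf $G$ with $y=|\mu(G)-\beta|\le x$ and $\delta(G)\le y^2$. If $v_0>0$, then $\mu(G)=b+y$ and $y>0$. If $v_0<0$, then $\mu(G)=1-b-y$ and $b>0$. Since $y<1-b-y$, in both cases
$$
s=\|\mu(G)\|=\min\{b+y,\ 1-b-y\}
$$
satisfies $s>0$ and $s\ge y$. Hence $\delta(G)\le sy<s/2\le s(r-s)$. Theorem \ref{thm:sheaf} gives $\kappa\le\delta(G)\le x^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every large $\xi$ satisfies \eqref{eq:xi}: the function $f$ is positive near $b=1$, and elsewhere the minimum is bounded away from zero.

Take $A=0$, and suppose there is a counterexample. Choose one with minimal $\Delta$. It is non-trivial, so $\Delta>0$ by Corollary \ref{cor:nontrivial}. The conclusion of Lemma \ref{lem:reduction} then contradicts Proposition \ref{prop:boundary}. This proves the inequality for $\alpha>0$.

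If $E$ is $\obe$-stable, then near $(\obe,0)$ it is stable of slope $0$ along the path $N_{\beta,\alpha}(E)=0$, $v_1^\beta(E)>0$, which ends at that point. The last assertion follows by continuity.
\end{proof}

\begin{rmk}
One can take $\xi=0$ in all the cases listed in \cite[Remark 7.5]{Piy}. These include Picard rank one.

If $r\ge2$, then $f(0)=0$ and $f''\ge0$ on $[0,1]$, so it is enough that $f'(0)\ge0$. This number is $1/3$ for $\PP^3$ and $1/12$ for the quadric. For $r=2$ it is $1/d-1/6$, which covers $d\le6$.

Now let $r=1$, $d\le48$ and $\kappa=3/(2d)$. Then $\gamma\ge0$ and $f'\ge0$. With $t=b-1/2$ we have
$$
(1-b)f'+2f=\tfrac1{12}t^2(3-2t)+\gamma b\ge0,\qquad (f')^2-ff''=\tfrac1{12}t^4+\gamma^2\ge0 .
$$
By the second formula, $-f/f'$ is largest at $b=0$. There it equals $12/(d+24)\le\sqrt\kappa$.
\end{rmk}

\section{The Inequality for the Blow-up of $\PP^3$ at a Point}\label{sec:blowup}

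Here $r=2$, $d=7$ and $\gamma=-1/42$. Let $L$ be the pull-back of a plane and $S$ the exceptional divisor, so that $H=2L-S$. Then $\delta(\oO(aL+bS))=2(a+2b)^2/49$, and hence $\kappa=2/49$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Take $\xi=0$ and $A(\beta)=1-\|\beta\|$, and suppose there is a counterexample. By Corollary \ref{cor:nontrivial}, Lemma \ref{lem:reduction} and a twist, there is a counterexample $E$ with $\Delta(E)>0$ at a point where $|\beta|\le1/2$ and $\alpha=1-|\beta|$.

At this point $\nu_{\beta,\alpha}(\oO(-1)[1])\le0\le\nu_{\beta,\alpha}(\oO(1))$. A non-zero map $\oO(1)\to E$ or $E\to\oO(-1)[1]$ would force equal slopes, and then $\Delta(E)=0$ by \ref{T2}. So $\chi(E(-1))\le0$ by Lemma \ref{lem:chi}.

Put $e=1-2|\beta|\in[0,1]$ and $w=e(1-e)/6\in[0,1/24]$. Substituting $v_2^\beta=\alpha^2v_0/2$ and $v_1^\beta=v_1^0-\beta v_0$ in \eqref{eq:RR} gives
$$
\chi(E(-1))=D^0_{\alpha,\beta}(E)+(1-7w)\,v_1^0(E)+7w\sgn(\beta)\,v_0(E).
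$$
We reach a contradiction by showing that the last two terms have non-negative sum. This is clear if $\beta v_0(E)\ge0$, because then $v_1^0(E)\ge v_1^\beta(E)>0$.

Let $\beta v_0(E)<0$. Take $G$ from Lemma \ref{lem:factor}, and put $z=|\mu(G)-\beta|-|\beta|$. Then $z>e$ by Corollary \ref{cor:nontrivial}. Lemma \ref{lem:factor} gives
$$
|\mu(G)|=z,\qquad v_1^0(E)\ge z\,|v_0(E)|,\qquad \delta(G)\le(1+z)(z-e).
$$
So it suffices to prove $(1-7w)z\ge7w$, that is,
\begin{equation}\label{eq:goal}
6z-7(1+z)e(1-e)\ge0 .
\end{equation}
For $z\ge1/2$ this follows from $e(1-e)\le1/4$.

For $z<1/2$ we have $\delta(G)\le z(1+z)<z(2-z)$, so Theorem \ref{thm:sheaf} gives $\delta(G)\ge2/49$. Thus
$$
e\le z-\frac{2}{49(1+z)}<\frac12 .
$$
Since $e(1-e)$ is increasing for $e\le1/2$, it is enough to check \eqref{eq:goal} when $e=z-2/(49(1+z))$. Put $u=7z\in(0,7/2)$. Then $49$ times the left side of \eqref{eq:goal} equals
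$$
(u+4)(u-2)^2+(u-2)+\frac{4}{7+u}\ \ge\ 4(u-2)^2+(u-2)+\frac13\ \ge\ \frac13-\frac1{16}\ >\ 0 .
$$
This proves \eqref{eq:goal} and the theorem.
\end{proof}

\end{document}
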